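\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assum}{Assumption}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\newcommand{\vE}{\mathbf{E}}
\newcommand{\vH}{\mathbf{H}}
\newcommand{\vL}{\mathbf{L}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{An Elementary Proof of the Discreteness of Transmission Eigenvalues
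for Maxwell's Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the electromagnetic transmission eigenvalues of a non-magnetic medium
whose contrast may change sign away from the boundary. Cakoni, Haddar and Meng
showed by boundary integral equations that these eigenvalues form a discrete set
if the contrast is a nonzero constant near the boundary. We give a short proof
of their theorem. Integration by parts yields two estimates for linear
combinations of eigenfunctions, and a determinant then bounds the number of
eigenvalues in any disk. The proof applies without change to Lipschitz domains
and to bounded, measurable, anisotropic contrasts that are definite near the
boundary.
\end{abstract}

\section{Introduction}

Suppose that an incident electric field $\vE^i$ with wave number $k$ meets a
non-magnetic inhomogeneity with bounded support $D$ and matrix index of
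refraction $N$. The total field $\vE$ satisfies $\curl\curl\vE=k^2N\vE$ in
$\R^3$, where $N=I$ outside $D$. If no scattered wave is produced, then $\vE$ and
$\vE_0:=\vE^i$ coincide outside $D$, and their restrictions to $D$ solve the
transmission eigenvalue problem
\begin{align}
\curl\curl\vE-k^2N\vE&=0 &&\text{in } D,\label{te1}\\
\curl\curl\vE_0-k^2\vE_0&=0 &&\text{in } D,\label{te2}\\
\nu\times\vE&=\nu\times\vE_0 &&\text{on } \Gamma,\label{te3}\\
\nu\times\curl\vE&=\nu\times\curl\vE_0 &&\text{on } \Gamma,\label{te4}
\end{align}
where $\nu$ is the outward unit normal to $\Gamma:=\partial D$. Sampling methods
in inverse scattering must avoid the eigenvalues of this non-selfadjoint problem,
so one wants to know that they are discrete.

For a contrast $N-I$ of one sign throughout $D$ we refer to \cite{Had} and
\cite{CGH}. For the Helmholtz equation, Sylvester \cite{Syl} showed that a sign
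condition near $\Gamma$ suffices for discreteness. Kirsch \cite{Kir} simplified
his proof by means of inf-sup conditions, and further scalar results are given in
\cite{BCH} and \cite{NN}. For Maxwell's equations, Chesnel \cite{Che} and Cakoni
and Nguyen \cite{CN} proved discreteness under hypotheses near $\Gamma$ which
include a contrast in the magnetic permeability, and so exclude
(\ref{te1})--(\ref{te4}). The non-magnetic case was treated by Cakoni, Haddar and
Meng \cite{CHM}, assuming that $N=nI$ near $\Gamma$ for a positive constant
$n\ne1$. They reduce the problem to a system of boundary integral equations, show
that this system is Fredholm in suitable trace spaces and injective for one
imaginary $k$, and apply the analytic Fredholm theory. Haddar and Meng \cite{HM}
later used semiclassical calculus to obtain discreteness, together with
completeness of the generalized eigenfunctions, for a smooth boundary and a
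smooth scalar index that is constant near $\Gamma$.

The purpose of this paper is to prove the theorem of \cite{CHM} by energy
estimates alone. We work only with finite linear combinations of eigenfunctions.
These satisfy all the divergence constraints automatically, and on them we never
have to solve a boundary value problem. Thus no integral operators, trace
estimates, pseudo-differential calculus or analytic Fredholm theory are needed.

{\bf Formulation of the Problem}: Let $D\subset\R^3$ be a bounded Lipschitz
domain. We write $\vL^2(D):=L^2(D)^3$, with inner product
$(\vu,\vv):=\int_D\vu\cdot\overline{\vv}\,dx$ and norm $\|\cdot\|$, and
$\curl^2:=\curl\curl$. Derivatives are taken in the sense of distributions. As
usual, $\vH_0(\curl,D)$ is the space of fields in $\vH(\curl,D)$ with zero
tangential trace, which is the closure of $C_0^\infty(D)^3$ in $\vH(\curl,D)$
\cite[Chapter 3]{Monk}. We set
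$$
\vH_0(\curl^2,D):=\left\{\vu\in\vH_0(\curl,D):\ \curl\vu\in\vH_0(\curl,D)\right\}.
$$

\begin{definition}
A number $k\in\C$ is a transmission eigenvalue if there are
$\vE,\vE_0\in\vL^2(D)$, not both zero, that satisfy (\ref{te1})--(\ref{te2}) and
$\vE-\vE_0\in\vH_0(\curl^2,D)$. Such a pair is called an eigenfunction.
\end{definition}

\begin{assum}\label{ass}
$N$ is a complex $3\times3$ matrix with entries in $L^\infty(D)$. There are
constants $\alpha,\beta\in(0,1]$ and a set $\cO\subset D$, with $D\setminus\cO$
compact, such that:
\begin{itemize}
\item[(i)] $\re(N\xi\cdot\overline\xi)\ge\alpha|\xi|^2$ for all $\xi\in\C^3$,
almost everywhere in $D$;
\item[(ii)] $N$ is real and symmetric in $\cO$, and either $N-I\ge\beta I$ almost
everywhere in $\cO$, or $I-N\ge\beta I$ almost everywhere in $\cO$.
\end{itemize}
\end{assum}

Under this assumption we show in Theorem \ref{main} that every bounded subset of
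$\C$ contains only finitely many transmission eigenvalues. In \cite{CHM} the
boundary is of class $C^2$, and $N$ is symmetric, has uniformly positive real
part and nonnegative imaginary part, and equals $nI$ near $\Gamma$. That is a
special case of our setting, so Theorem \ref{main} contains the main theorem of
\cite{CHM}. The extension to contrasts that are variable and anisotropic near
$\Gamma$ appears to be new.

Several of our ingredients are borrowed. The combination of an interior cutoff
with a large imaginary wave number is due to Sylvester \cite{Syl}, and was adapted
to Maxwell's equations in \cite[Section 4]{CHM}. The test fields in our form $Q$
are modeled on those arguments and on the $T$-coercivity method of \cite{BCH} and
\cite{Che}; see also \cite{Kir} and \cite{NN}. The comparison of eigenvalues with
singular values goes back to Weyl \cite{Weyl}. Our contribution is to restrict
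the problem to the span of the eigenfunctions, and to observe that there a single
coercive form gives both the energy estimate (Lemma \ref{energy}) and the
compactness (Lemma \ref{gain}).

\section{Two properties of the curl operator}

This section recalls two known facts that do not involve $N$. The first is
Green's formula for fields that are only square integrable (see \cite{Had}). We
include a proof, which uses the regular decomposition of Birman and Solomyak
\cite{BS}. It relies on two standard properties of a bounded Lipschitz open set
$\Omega$, valid for each integer $m\geq 1$ \cite[Chapter 3 and Appendix A]{McL}:
functions in $H^m(\Omega)$ extend to $H^m(\R^3)$, and functions in $H^m(\R^3)$
that vanish outside $\Omega$ belong to $H^m_0(\Omega)$.

\begin{lemma}\label{green}
If $\vu\in\vH_0(\curl^2,D)$ and $\vv,\curl^2\vv\in\vL^2(D)$, then
$$(\curl^2\vu,\vv)=(\vu,\curl^2\vv).$$
\end{lemma}

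\begin{proof}
Extend $\vu$ by zero, so that $\vu$ and $\curl^2\vu$ belong to $\vL^2(\R^3)$.
Define $\vb$ by letting its Fourier transform $\widehat{\vb}(\xi)$ be the
component of $\widehat{\vu}(\xi)$ orthogonal to $\xi$. Then
$|\xi|^2\widehat{\vb}$ is the transform of $\curl^2\vu$, hence
$\vb\in H^2(\R^3)^3$. Since $\vu-\vb$ is curl free, $\vu=\vb+\nabla f$ with
$f\in H^1_{loc}(\R^3)$. Let $B$ be an open ball containing $\overline D$. In
$B\setminus\overline D$ we have $\nabla f=-\vb$, so the restriction of $f$ to this
set is in $H^3$ and has an extension $\tilde f\in H^3(B)$. Now
$$
\vu=\va+\nabla p,\qquad \va:=\vb+\nabla\tilde f\in H^2(B)^3,\qquad
p:=f-\tilde f\in H^1(B).
$$
Both $\va$ and $p$ vanish in $B\setminus\overline D$, so $\va\in H_0^2(D)^3$ and
$p\in H_0^1(D)$. The formula holds for $\va$ by the density of $C_0^\infty(D)$ in
$H^2_0(D)$. For $\nabla p$ both sides are zero, because $\curl\nabla p=0$ and
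$\curl^2\vv$ is divergence free.
\end{proof}

Next let $\vV$ be the space of divergence free fields in $\vL^2(D)$, that is, the
orthogonal complement of $\nabla H_0^1(D)$. The classical Maxwell compactness
theorem \cite{Web}, \cite{Pic} states that, on a bounded Lipschitz domain,
$\vX:=\vV\cap\vH_0(\curl,D)$ is compactly embedded in $\vL^2(D)$. Hence the form
$(\curl\cdot,\curl\cdot)$ on $\vX$ has discrete spectrum
$0\le\omega_1^2\le\omega_2^2\le\cdots\to\infty$. The $\omega_l\geq 0$ are the
resonant frequencies of $D$ as a perfectly conducting cavity. For $s>0$ let
$\vV_s\subset\vX$ be the span of the eigenfields with $\omega_l\le s$, and set
$$
d(s):=\dim\vV_s<\infty .
$$

\begin{lemma}\label{cavity}
If $\psi\in\vV$, and if $\phi\in\vH_0(\curl,D)$ is orthogonal to $\vV_s$ in
$\vL^2(D)$, then
$$|(\psi,\phi)|\le s^{-1}\|\psi\|\,\|\curl\phi\|.$$
\end{lemma}

\begin{proof}
Write $\phi=\phi_0+\nabla p$ with $\phi_0\in\vV$ and $p\in H_0^1(D)$. Then
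$\phi_0\in\vX$ is orthogonal to $\vV_s$, so the spectral theorem gives
$s\|\phi_0\|\le\|\curl\phi_0\|=\|\curl\phi\|$. Finally
$(\psi,\phi)=(\psi,\phi_0)$.
\end{proof}

\section{Estimates on the span of the eigenfunctions}

To treat both signs of the contrast at once, we label the two media so that the
second is the denser one near $\Gamma$:
$$
(N_1,\vE_1;\,N_2,\vE_2):=
\begin{cases}
(I,\vE_0;\,N,\vE)&\text{if } N-I\ge\beta I \text{ in }\cO,\\
(N,\vE;\,I,\vE_0)&\text{if } I-N\ge\beta I \text{ in }\cO.
\end{cases}
$$
Both $N_j$ satisfy Assumption \ref{ass}(i), so they have bounded inverses, and
$N_2-N_1\ge\beta I$ in $\cO$. Pairs $\vU=(\vE_1,\vE_2)$ are given the norm
$\|\vU\|^2:=\|\vE_1\|^2+\|\vE_2\|^2$.

Let $\cE$ be the space of finite linear combinations of eigenfunctions belonging
to nonzero transmission eigenvalues, and define
$$
A\vU:=\left(N_1^{-1}\curl^2\vE_1,\ N_2^{-1}\curl^2\vE_2\right),\qquad \vU\in\cE .
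$$
An eigenfunction satisfies $A\vU=k^2\vU$, so $A$ is a linear bijection of $\cE$.
For $\vU\in\cE$ we denote by $\vu:=\vE_1-\vE_2$ the difference of the components
of $\vU$, and by $\vw$ the difference of the components of $A^{-1}\vU$. These
fields depend linearly on $\vU$, and from $\vU=A(A^{-1}\vU)$ we obtain
\begin{equation}\label{struct}
\vu,\vw\in\vH_0(\curl^2,D),\qquad N_j\vE_j\in\vV,\qquad
N_1\vE_1-N_2\vE_2=\curl^2\vw .
\end{equation}
Moreover, $\curl\vE_j$ is locally square integrable in $D$. Indeed, for an
eigenfunction with $k\neq0$ the field $\vE_0$ is divergence free, so it solves the
Helmholtz equation and is smooth in $D$, while $\curl(\vE-\vE_0)\in\vL^2(D)$.

Fix $\chi\in C_0^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ on $D\setminus\cO$.
For a constant $M$ and pairs $\vU'=(\vE_1',\vE_2')$ and $\vU=(\vE_1,\vE_2)$ in
$\vL^2(D)\times\vL^2(D)$ we introduce the bounded sesquilinear form
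\begin{equation}\label{Q}
Q(\vU',\vU):=(N_1\vE_1',\vE_1-\vE_2)-(N_1\vE_1'-N_2\vE_2',\vE_2)
+M\sum_{j=1}^2(N_j\vE_j',\chi^2\vE_j).
\end{equation}

\begin{lemma}\label{coercive}
There are $M\ge2$ and $c_0>0$ such that $\re Q(\vU,\vU)\ge c_0\|\vU\|^2$ for all
$\vU$.
\end{lemma}

\begin{proof}
The inequality holds pointwise for the integrands. Let $q$ be the real part of the
integrand of the first two terms of $Q(\vU,\vU)$, let $\vu=\vE_1-\vE_2$, and let
$e:=|\vE_1|^2+|\vE_2|^2$. In $\cO$ the $N_j$ are real and symmetric, so
$$
q=N_1\vu\cdot\overline{\vu}+(N_2-N_1)\vE_2\cdot\overline{\vE_2}
\ge\alpha|\vu|^2+\beta|\vE_2|^2\ge c_0e,\qquad c_0:=\tfrac13\min(\alpha,\beta).
$$
In $D\setminus\cO$ we have $q\ge-C_1e$, with $C_1$ depending only on
$\|N\|_\infty$. The integrand of the last term of $Q(\vU,\vU)$ has real part at
least $M\alpha\chi^2e$, which is nonnegative in $\cO$ and equals $M\alpha e$ in
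$D\setminus\cO$. It suffices to take $M\ge2$ with $M\alpha\ge C_1+c_0$.
\end{proof}

We now fix this $M$. From here on $C$ denotes positive constants that depend only
on $N$, $\alpha$, $\beta$ and $\chi$. For $\vU\in\cE$ we set
$$
G(\vU)^2:=\|\curl\vu\|^2+\sum_{j=1}^2\|\curl(\chi^2\vE_j)\|^2 .
$$

\begin{lemma}\label{energy}
There is $t_0>0$ such that, for all $t\ge t_0$ and $\vU\in\cE$,
\begin{equation}\label{est1}
G(\vU)^2+t\|\vU\|^2\le C\|(A+t)\vU\|\,\|\vU\| .
\end{equation}
\end{lemma}

\begin{proof}
By the definitions of $A$ and $Q$,
$$
Q(A\vU,\vU)=(\curl^2\vE_1,\vu)-(\curl^2\vu,\vE_2)
+M\sum_{j=1}^2(\curl^2\vE_j,\chi^2\vE_j).
$$
Lemma \ref{green} gives $\re(\curl^2\vu,\vE_2)=\re(\curl^2\vE_2,\vu)$. Hence the
real part of the first two terms is $\re(\curl^2\vu,\vu)=\|\curl\vu\|^2$. For the
remaining terms put $\vh_j:=\nabla\chi\times\vE_j$ and
$\vg_j:=\chi\curl\vE_j+2\vh_j$, so that $\curl(\chi^2\vE_j)=\chi\vg_j$. Since
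$\chi$ has compact support, we may integrate by parts to obtain
$$
\re(\curl^2\vE_j,\chi^2\vE_j)=\re(\vg_j-2\vh_j,\vg_j)
\ge\tfrac12\|\vg_j\|^2-2\|\vh_j\|^2 .
$$
Using $M\ge2$, $0\le\chi\le1$ and Lemma \ref{coercive}, we conclude that
$$
\re Q((A+t)\vU,\vU)\ge G(\vU)^2
+\left(c_0t-2M\|\nabla\chi\|_\infty^2\right)\|\vU\|^2 .
$$
For $t\ge t_0:=1+4M\|\nabla\chi\|_\infty^2/c_0$ the last coefficient is at least
$c_0t/2$, and (\ref{est1}) follows because $Q$ is bounded.
\end{proof}

In particular, for $t\ge t_0$ and $\vU\in\cE$,
\begin{equation}\label{est2}
t\|\vU\|\le C\|(A+t)\vU\|\qquad\text{and hence}\qquad
\|A\vU\|\le C\|(A+t)\vU\| .
\end{equation}
The next lemma shows that the factor $t$ in the first inequality can be replaced by
an arbitrarily large one, at the price of finitely many linear conditions on $\vU$.

\begin{lemma}\label{gain}
For every $s>0$ there is a subspace $\cE_s\subset\cE$ of codimension at most
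$4d(s)$ such that, for all $t\ge t_0$ and $\vU\in\cE_s$,
\begin{equation}\label{est3}
s^2\|\vU\|\le C\|(A+t)\vU\| .
\end{equation}
\end{lemma}

\begin{proof}
The four fields $\vu$, $\vw$, $\chi^2\vE_1$ and $\chi^2\vE_2$ belong to
$\vH_0(\curl,D)$ and depend linearly on $\vU$. Let $\cE_s$ consist of those $\vU$
for which all four are orthogonal to $\vV_s$. This imposes $4d(s)$ linear
conditions. Let $\vU\in\cE_s$. By (\ref{struct}) and Lemma \ref{green},
\begin{equation}\label{QUU}
Q(\vU,\vU)=(N_1\vE_1,\vu)-(\vw,\curl^2\vE_2)
+M\sum_{j=1}^2(N_j\vE_j,\chi^2\vE_j).
\end{equation}
Each term pairs one of the four fields with a divergence free field, so Lemma
\ref{cavity} applies to all of them. Together with Lemma \ref{coercive} it gives
$$
c_0\|\vU\|^2\le Cs^{-1}\|\vU\|\,G(\vU)+Cs^{-1}\|\curl\vw\|\,\|A\vU\| .
$$
Lemma \ref{cavity} and (\ref{struct}) also give
$$
\|\curl\vw\|^2=(\curl^2\vw,\vw)\le Cs^{-1}\|\vU\|\,\|\curl\vw\|,
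$$
that is, $\|\curl\vw\|\le Cs^{-1}\|\vU\|$. We insert this in the previous
inequality and apply Young's inequality to the term containing $G(\vU)$. Then
(\ref{est1}) and (\ref{est2}) yield
$$
s^2\|\vU\|^2\le C\left(G(\vU)^2+\|\vU\|\,\|A\vU\|\right)
\le C\|(A+t)\vU\|\,\|\vU\|,
$$
which proves (\ref{est3}).
\end{proof}

\section{Discreteness of transmission eigenvalues}

What remains is linear algebra in finite dimensions.

\begin{theorem}\label{main}
Let $D$ be a bounded Lipschitz domain and let $N$ satisfy Assumption \ref{ass}.
Then the transmission eigenvalues form a discrete subset of $\C$ with no finite
accumulation point. More precisely, there are constants $K$ and $r_0$ such that,
for every $r\ge r_0$, the eigenfunctions belonging to the transmission eigenvalues
with $0<|k|\le r$ span a space of dimension at most $8\,d(Kr)$.
\end{theorem}

\begin{proof}
Let $C_*\ge1$ be a constant for which (\ref{est2}) and (\ref{est3}) hold. Set
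$K:=2C_*$ and $r_0:=\sqrt{t_0}$, and let $r\ge r_0$. Take any $m$ linearly
independent eigenfunctions, with eigenvalues $k_1,\dots,k_m$ such that
$0<|k_l|\le r$, and let $\cF\subset\cE$ be their span. The operator
$T:=r^{-2}(A+r^2)$ maps $\cF$ into itself and has eigenvalues $1+k_l^2/r^2$.
Therefore
$$|\det T|\le2^m .$$
On the other hand, $|\det T|$ is the product of the singular values of $T$ on
$\cF$. By (\ref{est2}) with $t=r^2$, each singular value is at least $1/C_*$. By
(\ref{est3}) with $t=r^2$ and $s=Kr$, we have $\|T\vU\|\ge(K^2/C_*)\|\vU\|$ on
$\cF\cap\cE_s$, which has codimension at most $4d(Kr)$ in $\cF$. By the min-max
principle, at most $4d(Kr)$ singular values are smaller than $K^2/C_*$. Hence
$$
2^m\ge|\det T|\ge C_*^{-m}K^{2(m-4d(Kr))}.
$$
Since $2C_*=K>1$, this says that $m\ge2m-8d(Kr)$, that is, $m\le8d(Kr)$.

Eigenfunctions belonging to distinct nonzero values of $k^2$ are linearly
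independent, being eigenvectors of $A$ for distinct eigenvalues. Thus the disk
$|k|\le r$, including its center, contains at most $1+16\,d(Kr)$ transmission
eigenvalues. As $r\ge r_0$ is arbitrary, the theorem is proved.
\end{proof}

We close with a consequence that is not needed for discreteness. Weyl's law for
the perfectly conducting cavity holds in Lipschitz domains \cite{Fil}, and in
particular $d(s)=O(s^3)$ as $s\to\infty$. Theorem \ref{main} therefore shows that
the number of transmission eigenvalues with $0<|k|\le r$, counted with geometric
multiplicity, is $O(r^3)$. For smoother media with a magnetic contrast, an upper
bound for the counting function was obtained by Fornerod and Nguyen \cite{FN}.

\end{document}
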